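\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Mn}{\mathrm{M}_n(\CC)}
\newcommand{\LieK}{\mathfrak{k}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\Cuu}{\CC[u,u^{-1}]}
\newcommand{\Bst}{\mathbf{B}_{s,\tau}}
\newcommand{\Gst}{\mathscr{G}_{s,\tau}}
\newcommand{\Hst}{\mathscr{H}_{s,\tau}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
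\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A Short Proof of the Large-$N$ Limit of the Segal--Bargmann
Transform on the Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chan's theorem that the complex-time
Segal--Bargmann transforms on $\SO(N,\RR)$, $\SU(N)$, and $\Sp(N)$, and
their inverses, converge on Laurent polynomials with squared error
$O(1/N^2)$. One argument covers these three families and $\Un(N)$. It
takes place on the compact group and uses neither trace polynomials nor
intertwining formulas. For positive time, the estimate follows by
induction from the contractivity of the heat semigroup. The error solves
a linear differential equation in time whose order and coefficients are
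bounded independently of $N$, and this extends the estimate to every
complex time with no loss in the rate.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The classical Segal--Bargmann transform}

Apply the heat operator $e^{\frac t2\Delta}$ to a function on $\RR^d$ and
continue the result analytically to $\CC^d$. This is the transform of
Segal \cite{Segal} and Bargmann \cite{Bargmann}, a unitary map from a
Gaussian $L^2$ space onto a Gaussian space of entire functions. Hall
\cite{Hall94} constructed its analogue on a compact Lie group, with heat
kernels in place of Gaussians, and Driver, Hall, and Kemp \cite{DHK20}
allowed the time to be complex. Our subject is the limit of this transform
on the classical matrix groups as the size of the matrices grows.

\subsection{Main definitions and theorems}

Let $N\ge2$, and let $K_N\subseteq\Un(n)$ be one of $\SO(N,\RR)$,
$\SU(N)$, $\Un(N)$ (with $n=N$) or $\Sp(N)$ (with $n=2N$). Here $\Sp(N)$
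consists of the unitary matrices with $U^\intercal\Omega U=\Omega$, where
$\Omega$ is block diagonal with $N$ blocks
$\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. The
complexification $K_{N,\CC}$ is $\SO(N,\CC)$, $\SL(N,\CC)$, $\GL(N,\CC)$,
or $\Sp(N,\CC)$, respectively. As in \cite{Chan,DHK13}, the Lie algebra
$\LieK$ of $K_N$ carries the inner product
\begin{equation}\label{eq:inner}
\langle X,Y\rangle=c\Tr(XY^*),\qquad
c=\begin{cases}
n&\text{for }\Un(N),\ \SU(N),\\
n/2&\text{for }\SO(N,\RR),\ \Sp(N).
\end{cases}
\end{equation}
The symbol $\sum_X$ always denotes a sum over an orthonormal basis of
$\LieK$. Put $\wX F(U)=\frac{d}{dr}F(Ue^{rX})|_{r=0}$ and
$\Delta=\sum_X\wX^2$. Let $\rho_t$ be the heat kernel of
$e^{\frac t2\Delta}$ at the identity, viewed as a density or as a
probability measure, with $\rho_0=\delta_I$.

For $s>0$ and $\tau\in\mathbb{D}(s,s)=\{\tau:|\tau-s|<s\}$, let
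$\mu_{s,\tau}$ be the heat kernel measure of
$e^{\frac12\mathcal{A}_{s,\tau}}$ at the identity of $K_{N,\CC}$, where
\[
\mathcal{A}_{s,\tau}=\sum_X\Big[\Big(s-\frac{\Real\tau}{2}\Big)\wX^2
+\frac{\Real\tau}{2}\,\wY^2-(\Imag\tau)\wX\wY\Big],\qquad Y=iX.
\]
On $\Mn$ we use $\tr=\frac1n\Tr$ and $\|A\|^2=\tr(AA^*)$. For
matrix-valued functions, set
\[
\|F\|_s^2=\int_{K_N}\|F\|^2\,d\rho_s,\qquad
\|F\|_{s,\tau}^2=\int_{K_{N,\CC}}\|F\|^2\,d\mu_{s,\tau}.
\]
Scalar functions are identified with multiples of $I$. The transform is
defined by the following result, applied to each matrix entry.

\begin{theorem}[Driver, Hall, and Kemp,
{\cite[Theorems 1.2 and 1.6]{DHK20}}]\label{thm:unitary}
The function $(t,U)\mapsto\rho_t(U)$ extends to a holomorphic function
$\rho_\CC$ on $\{\Real\tau>0\}\times K_{N,\CC}$. For $s>0$ and
$\tau\in\mathbb{D}(s,s)$, the {\bf boosted Segal--Bargmann transform}
\begin{equation}\label{eq:B}
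(\Bst F)(Z)=\int_{K_N}\rho_\CC(\tau,ZU^{-1})F(U)\,dU
\end{equation}
is a unitary map from $L^2(K_N,\rho_s;\Mn)$ onto the space of holomorphic
functions in $L^2(K_{N,\CC},\mu_{s,\tau};\Mn)$.
\end{theorem}

Theorem \ref{thm:unitary} concerns a fixed group, and it is also the
starting point of \cite{Chan}. It is the only result we use without
proof, apart from textbook facts.

For $f\in\Cuu$, let $f_N=[f]_N$ be the function $Z\mapsto f(Z)$ on $K_N$
or $K_{N,\CC}$. The limit of $\Bst$ on these functions is described by a
triangular recursion.

\begin{definition}\label{def:p}
For $s,t\in\CC$, define polynomials $p_k^{s,t}(u)$ and numbers $\nu_k(t)$
by induction on $k\ge1$:
\begin{equation}\label{eq:recursion}
\partial_tp_k^{s,t}=-\frac k2\,p_k^{s,t}
-\sum_{j=1}^{k-1}j\,\nu_{k-j}(t)\,p_j^{s,t},\qquad
p_k^{s,s}(u)=u^k,\qquad \nu_k(t)=p_k^{0,t}(1).
\end{equation}
The {\bf free inverse Segal--Bargmann transform} is the linear operator
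$\Hst$ on $\Cuu$ with
\[
\Hst1=1,\qquad \Hst(u^{\pm k})=p_k^{s,s-\tau}(u^{\pm1})\quad(k\ge1).
\]
It is invertible (Lemma \ref{lem:p}), and $\Gst=\Hst^{-1}$ is the
{\bf free Segal--Bargmann transform}.
\end{definition}

Our purpose is to give a new proof of the main theorem of \cite{Chan}.

\begin{theorem}[Chan, {\cite[Theorem 1.6]{Chan}}]\label{thm:main}
Let $s>0$, $\tau\in\mathbb{D}(s,s)$, and $f\in\Cuu$. For each of the four
families $K_N$, there are unique $g,h\in\Cuu$ such that
\begin{align}
\|\Bst f_N-g_N\|_{s,\tau}^2&=O(1/N^2),\label{eq:forward}\\
\|\Bst^{-1}f_N-h_N\|_s^2&=O(1/N^2).\label{eq:inverse}
\end{align}
They are the same for all four families, namely $g=\Gst f$ and
$h=\Hst f$.
\end{theorem}

The proof is completed in Section \ref{sec:free}. The statement in
\cite{Chan} omits $\Un(N)$, which requires no extra work here. By
uniqueness, our $\Gst$ and $\Hst$ are the operators that bear these names
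in \cite{Chan}.

\begin{remark}
Biane \cite{BianeSB} constructed the limiting transform for $\tau=s$ and
conjectured that it is the limit of the transforms on $\Un(N)$. This was
proved independently by C\'ebron \cite{Cebron} and by Driver, Hall, and
Kemp \cite{DHK13}, the latter for all real $\tau\in(0,2s)$. Hall
\cite{Hall13} gives a streamlined account. Chan \cite{Chan} treated
complex $\tau$ and the other three families.

All of these proofs enlarge $\Cuu$ to an algebra of \emph{trace
polynomials} and expand the action of $\Delta$ on that algebra in powers
of $1/N$. In \cite{DHK13,Chan}, a second expansion is carried out for
$\mathcal{A}_{s,\tau}$, on products of traces of words in $Z$, $Z^*$, and
their inverses. Those two papers also take Biane's results on the
limiting spectral distribution as input.
\end{remark}

\begin{remark}
The present proof needs neither expansion and no prior limit theorem. By
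unitarity, it suffices to approximate $e^{\frac z2\Delta}U^k$ in
$L^2(\rho_s)$ at $z=-\tau$. We first do this for $z\ge0$. There the heat
operator is a contraction, so each trace can be replaced by a number as
soon as it appears, and products of traces never arise. The required
value $z=-\tau$ lies in the left half-plane, where contractivity fails.
The new step is to reach it by extrapolation. The error is an exponential
polynomial in $z$ whose order and frequencies are bounded uniformly in
$N$, so its size on $[0,1]$ controls its size at any other point.

The extrapolation constant comes from compactness and is not explicit. We
also bypass, and so do not reprove, the exact finite-$N$ formulas of
\cite[Theorems 1.4 and 1.5]{Chan}.
\end{remark}

\section{Background}

This section records the standard properties of the heat semigroup that
we need, and two features of the recursion \eqref{eq:recursion}.

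\subsection{Heat kernels on compact groups}

Write $P_t=e^{\frac t2\Delta}$, so that
$P_tF(U)=\int F(UU')\,d\rho_t(U')$ and $\|F\|_t^2=P_t(\|F\|^2)(I)$ for
$t\ge0$. Translations and inversion are isometries of $K_N$. Hence $P_t$
commutes with every $\wX$, and inversion preserves $\Delta$ and $\rho_t$.
Jensen's inequality gives $\|P_rF\|^2\le P_r(\|F\|^2)$ pointwise, and
therefore
\begin{equation}\label{eq:contraction}
\|P_{t-s}F\|_s\le\|F\|_t,\qquad 0\le s\le t.
\end{equation}

The polynomials of degree at most $m$ in the entries of $U$ and $U^{-1}$
form a finite-dimensional $\Delta$-invariant space. On such functions
$F$, the exponential series defines $P_zF$ for all $z\in\CC$. For
$Z\in K_N$, the integral \eqref{eq:B} equals $P_\tau F(Z)$, because both
are holomorphic on $\Real\tau>0$ and they agree for $\tau>0$. Thus
$\Bst P_{-\tau}f_N$ and $f_N$ agree on $K_N$. Being holomorphic, they
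agree on $K_{N,\CC}$, so
\begin{equation}\label{eq:Binverse}
\Bst^{-1}f_N=P_{-\tau}f_N,\qquad f\in\Cuu.
\end{equation}

\subsection{Notation and the limiting polynomials}

For $k\ge1$, let $W_k(U)=U^k$ and $V_k(U)=\tr(U^k)$. Constants implied by
$O(\cdot)$ never depend on $N$.

\begin{lemma}\label{lem:p}
For fixed $s$, the function $e^{kt/2}p_k^{s,t}$ is a polynomial in $t$ of
degree less than $k$. The operator $\Hst$ is a bijection of $\Cuu$.
\end{lemma}

\begin{proof}
The differential equation in \eqref{eq:recursion} can be written as
\[
\partial_t\big(e^{kt/2}p_k^{s,t}\big)
=-\sum_{j=1}^{k-1}j\,\big(e^{(k-j)t/2}\nu_{k-j}(t)\big)
\big(e^{jt/2}p_j^{s,t}\big).
\]
By induction, each summand has degree at most $k-2$ in $t$, which proves
the first claim. The same induction shows that $p_k^{s,t}$ is
$e^{-k(t-s)/2}u^k$ plus a linear combination of $u,\dots,u^{k-1}$. So
$\Hst$ is triangular, with nonzero diagonal, in the basis
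$1,u,u^{-1},u^2,u^{-2},\dots$.
\end{proof}

\section{The Laplacian on powers of a matrix}

This section contains everything that depends on the choice of group. We
compute $\Delta W_k$ to leading order, and then show that $W_k$ is
annihilated by a polynomial in $\Delta$ with bounded degree and roots.

\subsection{A magic formula and derivative estimates}

We use one of the ``magic formulas'' of \cite{DHK13,Chan}; see also
\cite{LevyMaster}. It can be derived for all four families at once. Put
$J=I$ for $\SO(N,\RR)$ and $J=\Omega$ for $\Sp(N)$.

\begin{lemma}[Magic formula]\label{lem:magic}
For $A\in\Mn$,
\begin{equation}\label{eq:magic}
\sum_XXAX+\tr(A)I=\begin{cases}
0&\text{for }\Un(N),\\
A/n^2&\text{for }\SU(N),\\
JA^\intercal J/n&\text{for }\SO(N,\RR),\ \Sp(N).
\end{cases}
\end{equation}
In particular, this matrix has norm at most $\|A\|/n$, and
$\sum_XX^2=-\kappa I$ with $0\le\kappa\le2$.
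\end{lemma}

\begin{proof}
By \eqref{eq:inner}, the orthogonal projection of $\Mn$ onto
$\LieK+i\LieK$ is $\pi(Y)=c\sum_X\Tr(YX^*)X$. If $E_{ab}$ are the matrix
units, then $\sum_{a,b}\Tr(E_{ab}X^*)E_{ba}=X^*=-X$. Hence
\[
\sum_XXAX=-\frac1c\sum_{a,b}\pi(E_{ab})AE_{ba}.
\]
In the three cases, $\pi(Y)$ equals $Y$, $Y-\tr(Y)I$, and
$\frac12(Y-JY^\intercal J^{-1})$, respectively. Substitute these and use
$\sum_{a,b}E_{ab}AE_{ba}=\Tr(A)I$ and
$\sum_{a,b}E_{ba}J^{-1}AE_{ba}=(J^{-1}A)^\intercal=A^\intercal J$.
\end{proof}

\begin{prop}[Derivative estimates]\label{prop:derivative}
For $k\ge1$, at every point of $K_N$,
\begin{gather}
\Big\|\Delta W_k+kW_k+2\sum_{j=1}^{k-1}jV_{k-j}W_j\Big\|
\le\frac{k^2}{n},\label{eq:laplacian}\\
\sum_X|\wX V_k|^2\le\frac{2k^2}{n^2}.\label{eq:gradient}
\end{gather}
\end{prop}

\begin{proof}
Differentiating $(Ue^{rX})^k$ twice gives
\[
\wX^2W_k(U)=\sum_{a=1}^kU^aX^2U^{k-a}
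+2\sum_{1\le a<b\le k}U^aXU^{b-a}XU^{k-b}.
\]
Sum over $X$ and apply Lemma \ref{lem:magic}. There are $k^2$ terms,
counted with multiplicity, and each leaves an error of norm at most $1/n$
because $U$ is unitary. Exactly $j$ pairs have $b-a=k-j$. This proves
\eqref{eq:laplacian}. Next, $\wX V_k(U)=\frac kn\Tr(XU^k)$, and Bessel's
inequality gives $\sum_X|\Tr(XU^k)|^2\le n/c\le2$. This proves
\eqref{eq:gradient}.
\end{proof}

\subsection{An annihilating polynomial}

We let $\Delta$ act on tensor powers through the Casimir operator, as in
\cite{LevySW}, and apply the usual orbit count for the commutant of a
permutation representation.

\begin{prop}\label{prop:annihilator}
For each $k\ge1$ and each $N$, there is a nonzero polynomial $q$ of
degree at most $(4k)^{2k}$, with all roots in $[-2k^2,0]$, such that
$q(\Delta)W_k=0$.
\end{prop}

\begin{proof}
Let $X^{(a)}$ denote $X$ acting on the $a$th factor of
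$(\CC^n)^{\otimes k}$, and put
\[
\mathcal{C}=\sum_X\big(X^{(1)}+\dots+X^{(k)}\big)^2,\qquad
\text{so that}\qquad\Delta(U^{\otimes k})=U^{\otimes k}\mathcal{C}.
\]
Let $q$ be the minimal polynomial of $\mathcal{C}$. Then
$q(\Delta)U^{\otimes k}=0$. The entries of $U^k$ are sums of entries of
$U^{\otimes k}$, so $q(\Delta)W_k=0$.

Each $X^{(a)}$ is skew-adjoint. Thus $\mathcal{C}$ is self-adjoint, and
by the Cauchy--Schwarz inequality and Lemma \ref{lem:magic},
\[
0\le-\langle\mathcal{C}v,v\rangle=\sum_X\Big|\sum_{a=1}^kX^{(a)}v\Big|^2
\le k\sum_{a=1}^k\sum_X|X^{(a)}v|^2=\kappa k^2|v|^2\le2k^2|v|^2.
\]
This locates the roots of $q$.

To bound the degree, let the symmetric group $S_N$ permute the standard
basis of $\CC^n$, in consecutive pairs in the case of $\Sp(N)$.
Conjugation by such a permutation matrix $\sigma$ is an isometry of
$\LieK$. Since $\mathcal{C}$ does not depend on the orthonormal basis, it
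commutes with $\sigma^{\otimes k}$. The entries of every power of
$\mathcal{C}$ are therefore constant on the $S_N$-orbits in
$\{1,\dots,n\}^{2k}$. Each orbit meets $\{1,\dots,4k\}^{2k}$, so these
powers span a space of dimension at most $(4k)^{2k}$.
\end{proof}

\section{Limit theorems for the Segal--Bargmann transform}

We now estimate the error
\[
D_k^{s,t}=P_{t-s}W_k-[p_k^{s,t}]_N,\qquad s\ge0,\quad t\in\CC,
\]
first for real $t\ge s$ and then for all $t$. Theorem \ref{thm:main} will
follow by taking $t=s-\tau$.

\subsection{Concentration of measures}

A single induction gives both the concentration of the traces and the
approximation of the forward heat operator. The variance bound in the
proof is the standard semigroup argument for the Poincar\'e inequality
\cite{BGL}; compare \cite{LevyMaida} for $\Un(N)$.

\begin{prop}\label{prop:real}
Fix $k\ge1$ and $T>0$. Uniformly for $0\le s\le t\le T$,
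\begin{align}
\|D_k^{s,t}\|_s&=O(1/N),\label{eq:real}\\
\|V_k-\nu_k(t)\|_t&=O(1/N).\label{eq:concentration}
\end{align}
\end{prop}

\begin{proof}
Assume both estimates for all indices less than $k$; for $k=1$ there is
nothing to assume. Put
\[
R^t=\frac12\Delta W_k+\frac k2W_k+\sum_{j=1}^{k-1}j\,\nu_{k-j}(t)W_j.
\]
Since $\|W_j\|=1$ pointwise, \eqref{eq:laplacian} and the inductive
hypothesis give
\[
\|R^t\|_t\le\frac{k^2}{2n}
+\sum_{j=1}^{k-1}j\,\|V_{k-j}-\nu_{k-j}(t)\|_t=O(1/N).
\]
Subtracting \eqref{eq:recursion} from
$\partial_tP_{t-s}W_k=\frac12P_{t-s}\Delta W_k$, we obtain
\[
\Big(\partial_t+\frac k2\Big)D_k^{s,t}
=P_{t-s}R^t-\sum_{j=1}^{k-1}j\,\nu_{k-j}(t)D_j^{s,t},\qquad D_k^{s,s}=0.
\]
The right side is $O(1/N)$ in the norm $\|\cdot\|_s$, by
\eqref{eq:contraction} and the inductive hypothesis. Multiplying by
$e^{kt/2}$ and integrating in $t$ proves \eqref{eq:real}.

The case $s=0$ of \eqref{eq:real} controls the mean of $V_k$:
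\[
|P_tV_k(I)-\nu_k(t)|=|\tr D_k^{0,t}(I)|\le\|D_k^{0,t}\|_0=O(1/N).
\]
For the variance, Jensen's inequality and \eqref{eq:gradient} give
\[
\frac{d}{dr}P_r\big(|P_{t-r}V_k|^2\big)
=P_r\Big(\sum_X|P_{t-r}\wX V_k|^2\Big)\le\frac{2k^2}{n^2},
\qquad 0\le r\le t.
\]
Integrating, we get $P_t(|V_k|^2)(I)-|P_tV_k(I)|^2\le2Tk^2/n^2$. The
bounds on the mean and the variance prove \eqref{eq:concentration}.
\end{proof}

\subsection{From real time to complex time}

The next lemma is a qualitative form of Tur\'an's inequality for
exponential polynomials; see \cite{Nazarov} for quantitative results.

\begin{lemma}\label{lem:turan}
Let $d\ge1$, $M>0$, and $z\in\CC$. There is a constant $C=C(d,M,z)$ with
the following property. If an entire function $\varphi$ satisfies
$Q(\frac{d}{dx})\varphi=0$ for some nonzero polynomial $Q$ of degree at
most $d$ whose roots have modulus at most $M$, then
\[
|\varphi(z)|\le C\max_{0\le x\le1}|\varphi(x)|.
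\]
\end{lemma}

\begin{proof}
After multiplying $Q$ by a monomial, we have
$Q(x)=\prod_{i=1}^d(x-\lambda_i)$ with $|\lambda_i|\le M$. We may suppose
that $\varphi\ne0$, and scale it so that
$v=(\varphi(0),\dots,\varphi^{(d-1)}(0))$ is a unit vector. The pairs
$(\lambda,v)$ then range over a compact set. The value $\varphi(x)$ is
the first coordinate of $e^{xA}v$, where $A$ is the companion matrix of
$Q$, so it is jointly continuous in $(x,\lambda,v)$. A nonzero entire
function cannot vanish identically on $[0,1]$. Hence
$|\varphi(z)|/\max_{[0,1]}|\varphi|$ is a continuous function on that
compact set, and it is bounded.
\end{proof}

\begin{theorem}\label{thm:complex}
For $s\ge0$, $\tau\in\CC$, and $f\in\Cuu$,
\begin{equation}\label{eq:complex}
\|P_{-\tau}f_N-[\Hst f]_N\|_s=O(1/N).
\end{equation}
\end{theorem}

\begin{proof}
The claim is trivial for constants, and inversion preserves $\Delta$ and
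$\rho_s$. So it suffices to take $f=u^k$ with $k\ge1$, for which the left
side of \eqref{eq:complex} is $\|D_k^{s,s-\tau}\|_s$.

Let $q$ be as in Proposition \ref{prop:annihilator}. Then
$q(2\partial_x)$ annihilates $P_xW_k$. By Lemma \ref{lem:p},
$(\partial_x+\frac k2)^k$ annihilates $p_k^{s,s+x}$. Therefore
\[
Q(\partial_x)D_k^{s,s+x}=0,\qquad\text{where }
Q(x)=q(2x)\Big(x+\frac k2\Big)^k.
\]
Although $Q$ depends on $N$, its degree is at most $d=(4k)^{2k}+k$ and
its roots lie in $[-k^2,0]$. For a unit vector $G$ in
$L^2(K_N,\rho_s;\Mn)$, apply Lemma \ref{lem:turan} to
$\varphi(x)=\langle D_k^{s,s+x},G\rangle$. Taking the supremum over $G$
gives
\[
\|D_k^{s,s-\tau}\|_s\le C(d,k^2,-\tau)\max_{0\le x\le1}\|D_k^{s,s+x}\|_s.
\]
The right side is $O(1/N)$ by \eqref{eq:real} with $T=s+1$.
\end{proof}

\subsection{The free Segal--Bargmann transform}\label{sec:free}

The estimates needed for Theorem \ref{thm:main} are now in place. For
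uniqueness, we must show that a nonzero Laurent polynomial cannot tend to
zero in norm. We do so by solving \eqref{eq:recursion} along
characteristics. Let $\psi_t=\sum_{k\ge1}\nu_k(t)w^k$, a formal power
series in $w$.

\begin{lemma}\label{lem:generating}
For $s,t,u\in\CC$,
\begin{equation}\label{eq:generating}
\sum_{k\ge1}p_k^{s,t}(u)w^k=\frac{u\omega}{1-u\omega},\qquad
\text{where }\omega=we^{-(t-s)(\frac12+\psi_t)}.
\end{equation}
In particular,
\begin{equation}\label{eq:psi}
\frac{\psi_t}{1+\psi_t}=we^{-t(\frac12+\psi_t)}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $L=\partial_t+(\frac12+\psi_t)w\partial_w$ is a derivation
on formal power series in $w$ whose coefficients are entire functions of
$t$. It annihilates $\sum_{k\ge1}a_k(t)w^k$ exactly when the $a_k$ solve
the linear system that \eqref{eq:recursion} imposes on the $p_k^{s,t}$.
In particular, $L\psi_t=0$. Since $Lw=(\frac12+\psi_t)w$, it follows that
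$L\omega=0$. Thus $L$ annihilates both sides of \eqref{eq:generating}.
They agree at $t=s$, so they agree for all $t$ by uniqueness for the
triangular system. Setting $s=0$ and $u=1$ gives \eqref{eq:psi}.
\end{proof}

\begin{remark}
Equation \eqref{eq:psi} is Biane's description of the moments of free
unitary Brownian motion \cite{BianeBM}. For real $0\le s\le t$, equation
\eqref{eq:generating} is his subordination formula for the transition
kernel of that process \cite{BianeInc}, which Ho \cite{Ho} used to
describe the two-parameter free transform. For $t=s-\tau$ with $\tau$
real, it is equivalent to the generating function found by partial
differential equation methods in \cite{DHK13}.
\end{remark}

\begin{lemma}\label{lem:unique}
If $s>0$, $f\in\Cuu$, and $\|f_N\|_s\to0$, then $f=0$.
\end{lemma}

\begin{proof}
Suppose $f\ne0$. Multiplying by a power of $u$ does not change
$\|f_N\|_s$, so we may take $f=\sum_{j=0}^ma_ju^j$ with $a_m\ne0$.
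Integrate the inequality $|\tr(U^kf(U))|\le\|f(U)\|$ against $\rho_s$ and
let $N\to\infty$. By \eqref{eq:concentration},
\[
\sum_{j=0}^ma_j\nu_{k+j}(s)=0\qquad\text{for all }k\ge1.
\]
This says that $\psi_s\cdot\sum_ja_jw^{m-j}$ is a polynomial, so $\psi_s$
is a rational function of $w$. It is not constant, because
$\nu_1(s)=e^{-s/2}$, and so it has a pole on the Riemann sphere. As
$s\ne0$, the function $e^{s\psi_s}$ has an essential singularity there.
But \eqref{eq:psi} shows that
$e^{s\psi_s}=e^{-s/2}w(1+\psi_s)/\psi_s$ is rational, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:Binverse} and Theorem \ref{thm:complex}, the estimate
\eqref{eq:inverse} holds with $h=\Hst f$. If it also holds with $h'$,
then $\|[h-h']_N\|_s\to0$, and $h'=h$ by Lemma \ref{lem:unique}.

For any $g\in\Cuu$, the unitarity of $\Bst$, together with
\eqref{eq:Binverse} and Theorem \ref{thm:complex}, gives
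\[
\|\Bst f_N-g_N\|_{s,\tau}=\|f_N-P_{-\tau}g_N\|_s
=\|[f-\Hst g]_N\|_s+O(1/N).
\]
If $\Hst g=f$, the right side is $O(1/N)$. Otherwise it does not tend to
zero, by Lemma \ref{lem:unique}. So \eqref{eq:forward} holds if and only
if $g=\Hst^{-1}f=\Gst f$. Finally, Definition \ref{def:p} makes no
reference to the group, so $g$ and $h$ are the same for all four
families.
\end{proof}

\begin{example}
The first two steps of \eqref{eq:recursion} give
$p_1^{s,t}=e^{-(t-s)/2}u$ and
$p_2^{s,t}=e^{-(t-s)}\big(u^2-(t-s)e^{-s/2}u\big)$. Hence
\[
\Hst u=e^{\tau/2}u,\qquad
\Hst u^2=e^{\tau}\big(u^2+\tau e^{-s/2}u\big),\qquad
\Gst u^2=e^{-\tau}\big(u^2-\tau e^{-(s-\tau)/2}u\big),
\]
in agreement with the computations of $\Gst u^2$ in \cite{DHK13,Chan}.
At finite $N$ we have $\Bst^{-1}W_1=e^{\kappa\tau/2}W_1$, where
$\kappa=1-\frac1N$ for $\SO(N,\RR)$ and $\kappa=1+\frac1{2N}$ for
$\Sp(N)$. For these two families, the case $f=u$ therefore shows that the
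rate in Theorem \ref{thm:main} cannot be improved.
\end{example}

\end{document}
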